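# First-order limit laws for H-free graphs: counterexamples and a dividing line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a uniformly random $H$-free graph need not satisfy a first-order limit law. The law fails when $H$ is the triangular prism, and for some $H$ of every chromatic number at least three. In these cases the almost sure theory is also undecidable. The prism has six vertices, and we prove that every non-bipartite $H$ with at most five vertices has a limit law. The counterexamples come from an exact criterion for the limit law, valid for all graphs whose only minimal decomposition forest is the path on four vertices.

## 1. Introduction

Let $G_n$ be uniformly random among the graphs on $[n]$ that have no subgraph, induced or not, isomorphic to $H$. We say that $H$ *has a limit law* if $\Pr(G_n\models\varphi)$ converges for every first-order sentence $\varphi$ about graphs. An event holds *a.a.s.* if its probability tends to 1. The *almost sure theory* is the set of sentences that hold a.a.s.

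### Previous results

Kolaitis, Prömel and Rothschild [6] proved a zero-one law when $H$ is a clique. By Prömel and Steger [10], it extends to every non-bipartite $H$ with a colour-critical edge. Koponen proved limit laws for stars [7] and for the complete multipartite graphs $K_{1,s_1,\dots,s_r}$ [8]. Her papers are motivated by the search for dividing lines between classes with and without a limit law.

Non-convergence is known in other models. Shelah and Spencer [12] proved it for some sparse binomial random graphs. Müller and Noy [9] proved it for random perfect graphs, and by [11] their result also applies to graphs with no *induced* 5-cycle. To my knowledge, no excluded subgraph $H$ without a limit law was known.

### New results

Let $\chi(H)=r+1\ge3$. Let $J(F,F')$ be the complete $r$-partite graph with infinite classes, with a copy of $F$ added inside the first class and a copy of $F'$ inside the second. Put $J(F)=J(F,\emptyset)$. The graphs $F$ with $H\subseteq J(F)$ form Simonovits's *decomposition family* of $H$. Write $P_4$ for the path on four vertices, and consider three conditions.

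- **(P)** $H\subseteq J(P_4)$.
- **(S)** $H\not\subseteq J(F)$ for every star forest $F$.
- **(M)** $H\subseteq J(F,F)$ for some matching $F$.

Call $H$ *$P_4$-critical* if (P) and (S) hold. Equivalently, a forest $F$ satisfies $H\subseteq J(F)$ exactly when $F$ contains $P_4$. The non-bipartite graphs treated in [6, 8, 10] satisfy the same statement with a star in place of $P_4$. As $P_4$ is the smallest tree that is not a star, this is the first case beyond them.

**Theorem 1.** *A $P_4$-critical graph has a limit law if and only if* (M) *fails. More precisely:*

*(a) Suppose* (P), (S) *and* (M) *hold. Then there is a sentence $\varphi$ such that, along every infinite arithmetic progression,*
$$\liminf \Pr(G_n\models\varphi)=0,\qquad \limsup \Pr(G_n\models\varphi)=1.$$
*Moreover, no algorithm separates the a.a.s. true sentences from the a.a.s. false ones.*

*(b) Suppose* (P) *holds and* (M) *fails. Then $H$ has a limit law, and the almost sure theory is decidable.*

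**Corollary 2.** *The conclusions of Theorem 1(a) hold for every odd prism $C_{2k+1}\,\square\,K_2$, $k\ge1$. For every $r\ge2$ they also hold for the $r$-th power of the path on $2r+2$ vertices, which has chromatic number $r+1$.*

The triangular prism and the square of the six-vertex path are smallest non-bipartite counterexamples:

**Theorem 3.** *Every non-bipartite graph with at most five vertices has a limit law.*

In case (a), a typical $H$-free graph is nearly $r$-partite, with many stars of order about $\log n$ inside one part. Müller and Noy [9] observed that sets of logarithmic size on one side of a random bipartite graph define small sets on the other side. We use that idea, together with the $\log^*$ sentence of [12]. Unlike in [9], we know the distribution of $G_n$ only up to a factor $2^{O(n)}$. We therefore construct an interpretation that fails with probability at most $K^{-n}$, for any prescribed $K$, and that certifies its own size. In case (b) we determine the typical structure exactly.

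We use two published structure theorems, both for $\chi(H)=r+1\ge 3$.

**Theorem A** (Balogh, Bollobás and Simonovits [1]). *There is $x_0=x_0(H)$ such that a.a.s. $[n]$ has a partition $X,V_1,\dots,V_r$ with $|X|\le x_0$ in which no $G_n[V_i]$ contains a member of the decomposition family of $H$.*

**Theorem B** (Hundack, Prömel and Steger [5]). *Suppose $H$ becomes $r$-colourable after deleting at most $d$ edges at one vertex. Then a.a.s. $G_n$ has a partition into $r$ parts, each inducing maximum degree at most $d-1$.*

## 2. Skeleta

In Sections 2–5, $H$ satisfies (P). Put $h=|V(H)|$ and $L=\log_2n$, and let $N_n$ be the number of $H$-free graphs on $[n]$. The letter $c$ denotes positive constants that may vary, and $n$ is large.

A *skeleton* $\sigma$ consists of a partition $X,V_1,\dots,V_r$ of $[n]$ and a graph on $[n]$ in which no cross pair is an edge. Here a *cross pair* is a pair with its ends in two different parts $V_i,V_j$. Let $F_i$ be the graph that $\sigma$ induces on $V_i$.

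A *completion* of $\sigma$ is obtained by adding any set of cross pairs, and we say that it *has* the skeleton $\sigma$. Let $w(\sigma)$, the *weight*, be the number of completions. Let $\pi(\sigma)$ be the proportion of them that are $H$-free. Call $\sigma$ *safe* if $\pi(\sigma)=1$. A set of skeleta is *negligible* if $\sum w(\sigma)\pi(\sigma)=o(N_n)$ over the set. A.a.s. $G_n$ has no skeleton in a given negligible set.

We use two kinds of skeleta.

- A skeleton is *$P_4$-free* if $|X|\le x_0$ and every $F_i$ is $P_4$-free, that is, a disjoint union of stars and triangles. By Theorem A, a.a.s. $G_n$ has such a skeleton.
- A skeleton is *$k$-bounded* if $|X|\le k$ and all components of all $F_i$ have at most $k$ vertices.

There are $n^{O(n)}$ skeleta of either kind. Put $w_0=2^{(1-1/r)n^2/2}$. With $n'=n-|X|$,
$$\log_2w(\sigma)=\Big(1-\frac1r\Big)\frac{n'^2}{2}-\frac12\sum_i\Big(|V_i|-\frac{n'}r\Big)^2.$$
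Thus $w(\sigma)\le w_0$, and subgraphs of the Turán graph give $N_n\ge cw_0$. So the skeleta with $\pi(\sigma)\le\exp(-n^{1.1})$ are negligible. So are those that are not *balanced*, where balanced means $\big||V_i|-n/r\big|\le n^{2/3}$ for all $i$. From now on, all skeleta on $[n]$ are balanced.

**Lemma 4.** *Add all cross pairs to $\sigma$. Suppose the resulting graph has a random copy of $H$ that uses each cross pair with probability at most $1/T$. Then $\pi(\sigma)\le e^{-cT}$.*

*Proof.* If some copy uses no cross pair, then $\pi(\sigma)=0$. Otherwise take a maximal family of copies that pairwise share no cross pair, say with $s$ members. The random copy always uses one of their at most $sh^2$ cross pairs, so $s\ge T/h^2$. In a random completion these $s$ copies appear independently, each with probability at least $2^{-h^2}$. ∎

Put $\eta=1/(10r^2h)$ and $D=\lceil n^{1-\eta}\rceil$. Let $F$ be $P_4$-free. In each component, of order $s$ say, fix a spanning star and *mark* $\min(s-1,D)$ of its edges. A component is *large* if $s>h$, and *small* otherwise. Large components are stars.

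Let $\lambda^+(F)$ and $\lambda^-(F)$ count the marked edges in large and small components, and put $\lambda=\lambda^++\lambda^-$. Let $\mu(F)$ count the large components. Call $F$ *$C$-rich* if at least $n^{0.9}$ of its components have order in $[L/C,CL]$.

**Lemma 5.** *Consider the $P_4$-free graphs on a given set of $m\le n$ vertices.*

1. *There are at most $2^{O(n)}(n/L)^m$ of them.*
2. *For fixed $C\ge9$, at most $2^{O(n)}\big(n/(\sqrt C L)\big)^m$ of them are not $C$-rich. The implied constant does not depend on $C$.*
3. *At most $2^{O(n)}n^{\ell}(1+\ell/D)^n$ of them have $\lambda\le\ell$.*

*Proof.* Such a graph is determined by its partition into components, its set of centres and its set of triangle vertices. So for (1) and (2) it suffices to count partitions.

Put $s=L/C$ and $z=\sqrt C L$. Then
$$\sum_{i\le s}\frac{z^i}{i!}\le\Big(\frac{ez}s\Big)^s=(eC^{3/2})^{L/C}\le n.$$
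By the exponential formula, a $j$-set has at most $j!\,z^{-j}e^n\le(n/z)^je^n$ partitions into blocks of size at most $s$. There are at most $Cn/L$ bigger blocks. If the graph is not $C$-rich, there are at most $n^{0.9}+n/(CL)\le n/z$. A set of size $m-j$ has at most $b^{m-j}$ partitions into at most $b$ blocks. Summing over the $2^m$ choices for the union of the bigger blocks proves (2), and proves (1) on taking $C=9$.

For (3), specify the centres, the triangle vertices, the centres with at least $D$ leaves, and the set of leaves of those centres. This can be done in $2^{O(n)}$ ways. Each of those leaves has at most $\ell/D$ choices of centre. There are at most $\ell$ other leaves, each with at most $n$ choices. ∎

**Lemma 6.** *Let $\sigma$ be $P_4$-free and $i\ne j$.*

1. $\pi(\sigma)\le\exp\big(-c\,\lambda^+(F_i)\lambda(F_j)/D\big)$.
2. $\pi(\sigma)\le\exp\big(-c\,\mu(F_i)\lambda^-(F_j)\big)$.
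3. *If* (M) *holds and $\lambda^-(F_i),\lambda^-(F_j)\ge h^2$, then* $\pi(\sigma)\le\exp\big(-c\,\lambda^-(F_i)\lambda^-(F_j)\big)$.

*Proof.* Embed $H$ in $J(P_4)$, with path $v_1v_2v_3v_4$, and move $v_2$ to the second class. The only possible edges inside classes are now $v_3v_4$, in the first class, and a star with centre $v_2$, in the second. The pair $v_2v_4$ is not an edge. We send the second class into $V_i$, the first into $V_j$, and the others into the other parts. Choices in different parts are independent.

For (1), choose a uniformly random marked edge in the large components of $F_i$. Send $v_2$ to its centre, and the rest of the second class to random distinct marked leaves of that star. Choose a uniformly random marked edge of $F_j$, and send $v_4$ to its centre and $v_3$ to its leaf. Send all remaining vertices to random unused vertices of their parts.

The probability of landing on a given vertex is at most $D/\lambda^+(F_i)$ for $v_2$, and at most $1/\lambda^+(F_i)$ for the rest of its class. It is at most $D/\lambda(F_j)$ for $v_4$, at most $1/\lambda(F_j)$ for $v_3$, and $O(1/n)$ for every other vertex. Since $v_2v_4$ is not an edge, each cross pair is used with probability $O\big(D/(\lambda^+(F_i)\lambda(F_j))\big)$. Apply Lemma 4.

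For (2), choose instead a uniformly random large star of $F_i$, and a uniformly random marked edge in the small components of $F_j$. The landing probabilities are then $O(1/\mu(F_i))$ in $V_i$ and $O(1/\lambda^-(F_j))$ in $V_j$.

For (3), $F_i$ has a matching with at least $\lambda^-(F_i)/h\ge h$ edges, and likewise for $F_j$. Use the embedding given by (M), and send its matching edges to random distinct edges of these matchings. ∎

**Lemma 7.** *Fix the partition, the edges meeting $X$, and $F_1$. Suppose that $\lambda^+(F_1)\ge\eta n$, or that* (M) *holds and $\lambda^-(F_1)\ge\eta n$. Then, summing over all $P_4$-free $F_2,\dots,F_r$,*
$$\sum\pi(\sigma)^{1/2}\le2^{O(n)}.$$

*Proof.* For each $j\ge2$ we have $\pi(\sigma)\le2^{O(n)}\exp(-cn\lambda(F_j)/D)$. In the first case this is Lemma 6(1). In the second, use Lemma 6(1) for $\lambda^+(F_j)$ and Lemma 6(3) for $\lambda^-(F_j)$. The factor $2^{O(n)}$ covers the possibility $\lambda^-(F_j)<h^2$.

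Take the geometric mean over $j$ and apply Lemma 5(3). The sum is at most
$$2^{O(n)}\Big(\sum_{\ell=0}^n n^\ell(1+\ell/D)^ne^{-cn\ell/D}\Big)^{r-1}.$$
Here $n^\ell\le e^{cn\ell/(2D)}$, and $(1+x)e^{-cx/2}$ is bounded for $x\ge0$. ∎

## 3. Proof of Theorem 1(a)

### Frames

The *trace* of a vertex $v$ on a set $U$ is $N(v)\cap U$. We say that $U$ *separates* $U'$ if the vertices of $U'$ have distinct traces on $U$. Let $U^+$ be the set of vertices whose trace on $U$ is shared by no other vertex of the graph. The operation $U\mapsto U^+$ is monotone and first-order definable, and $|U^+|\le2^{|U|}$.

Fix an integer $t$. A set is *basic* if it is the common neighbourhood of between 1 and $t$ vertices, with at most $t$ vertices removed. One formula, with $2t$ parameters, defines exactly the basic sets.

A *frame* is a tuple $(A,W,R,R')$ in which $A,W$ are basic and each of $R,R'$ is a union of $t$ basic sets. Its *cells* are the classes of vertices of $W$ with equal trace on $R$. A cell is defined by one further parameter. It *codes* the family of traces of its members on $A$. Put $a=\lfloor L^{1/4}\rfloor$.

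- A frame is *full* if $|A|=a$ and every non-empty family of at most $a^2$ subsets of $A$ is coded by a cell.
- A frame is *certified* if $R'^{++}\cup R'^{+++}$ misses at most $t$ vertices of the graph, and there is a cell $B$ such that $A$ separates $B$ and $B$ separates $R'$.

Being certified is a first-order property of the parameters.

Let $T(0)=1$ and $T(j+1)=2^{T(j)}$, and let $\log^*x$ be the largest $j$ with $T(j)\le x$. Write $E_j$ for the $j$-fold iterate of $x\mapsto2^x$. A certified frame has $|R'|\le E_2(|A|)$, and hence $n\le t+2E_5(|A|)$. For large $n$ this gives $n\le E_6(|A|)$. So every certified frame, in every graph of large order $n$, satisfies
$$\log^*n-6\le\log^*|A|\le\log^*n.\tag{1}$$

**Lemma 8.** *For all $C\ge9$ and $K>1$ there is $t$ with the following property. If $\sigma$ is $P_4$-free and $F_1$ is $C$-rich, then a random completion of $\sigma$ has a full certified frame with probability at least $1-K^{-n}$.*

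*Proof.* **Step 1: a large subset of $V_2$.** Expose the cross pairs that avoid $V_1$. If $r=2$, put $W_0=V_2$. Otherwise take $cn$ disjoint tuples, each consisting of two vertices from each of $V_3,\dots,V_r$. By Chernoff's bound, each tuple independently has at least $4^{-r}|V_2|$ common neighbours in $V_2$ with probability at least $1-e^{-cn}$. So some tuple does, except with probability $e^{-cn^2}$. Fix one, and let $W_0$ be its common neighbourhood in $V_2$.

**Step 2: independent trials.** From the stars of $F_1$ with order in $[L/C,CL]$, form $cn^{0.9}$ disjoint groups of $\lceil4C\rceil$ stars. The set $\Lambda$ of leaves of a group satisfies $3L\le|\Lambda|=O(L)$. Fix disjoint sets $A,R,R'\subseteq\Lambda$ with $|A|=a$ and $|R|=|R'|=\lfloor L\rfloor$, and with $A$ inside a single star. Fix two centres $u,u'$ of the group, and put $W=W_0\cap N(u)\cap N(u')$.

The group *succeeds* if the following three events occur.

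- **(E1)** For every $j\ge2$ and all disjoint $U,U'\subseteq\Lambda$ of size at most $L/10$, at least two vertices of $V_j$ are adjacent to all of $U$ and none of $U'$.
- **(E2)** Every family of $b$ subsets of $A$, where $1\le b\le a^2$, is coded by a cell of size exactly $b$. If $b\ge a$, this cell can be chosen to separate $R'$.
- **(E3)** $|R'^+\cap V_2|\ge n/(10r)$.

In (E1), each vertex of $V_j$ works with probability at least $n^{-1/5}$. So (E1) fails with probability at most $r3^{|\Lambda|}\exp(-cn^{4/5})$.

For (E2), first expose $W$. Except with probability $e^{-cn}$, we have $|W|\ge cn$. The traces of the vertices of $W$ on $A\cup R\cup R'$ are still independent and uniform. Put $Q=2^{\lfloor L\rfloor}\in(n/2,n]$. If $b\ge a$, then $b$ given vertices of $W$ separate $R'$ with probability at least $1-L^22^{-a}\ge1/2$. So for a given family, the expected number of suitable cells is at least
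$$Q\binom{|W|}{b}Q^{-b}(1-1/Q)^n\,2^{-ab-1}\ \ge\ cn\,(c/b)^b\,2^{-ab}\ \ge\ n^{1-o(1)}.$$
Changing the trace of one vertex changes this number by at most 2. By the bounded differences inequality, it is zero with probability at most $\exp(-n^{1-o(1)})$. There are only $n^{o(1)}$ families.

For (E3), the vertices of $V_1\cup X$ have $O(1)$ different traces on $R'$, all determined by $\sigma$. So each vertex of $V_2$ lies in $R'^+$ with probability at least $e^{-2}-o(1)>1/8$. Changing one trace changes $|R'^+\cap V_2|$ by at most 3. Hence (E3) fails with probability at most $e^{-cn}$.

A group therefore fails with probability at most $\exp(-n^{3/4})$. Given Step 1, its success depends only on the cross pairs that meet it. So the groups are independent, and some group succeeds except with probability $\exp(-n^{1.6})$.

**Step 3: a successful group gives a frame.** Two vertices of a $P_4$-free graph have at most one common neighbour. So the common neighbourhood of $u$, $u'$ and the tuple from Step 1 consists of $W$ and at most $x_0+r$ other vertices. Thus $W$ is basic if $t$ is large.

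Let $U$ be a set of at most $L/10$ leaves of one star of the group. Split the other leaves of that star into $O(C)$ sets $U'$ of size at most $L/10$. Using (E1), take the following vertices:

- the centre of the star;
- for each $U'$, a vertex of $V_2$ adjacent to all of $U$ and none of $U'$;
- for each $j\ge2$, two vertices of $V_j$ adjacent to all of $U$.

Their common neighbourhood consists of $U$ and at most $x_0+r$ other vertices. So $U$ is basic if $t$ is large in terms of $C$. It follows that $A$ is basic and that $R,R'$ are unions of boundedly many basic sets. Thus $(A,W,R,R')$ is a frame.

By (E2) this frame is full. Applied to the family of singletons, (E2) also gives a cell $B$ that is separated by $A$ and separates $R'$.

**Step 4: the rest of the certificate.** Fix $j\in\{1,2\}$ and $U\subseteq V_j$ with $|U|\ge n/(10r)$. The skeleton determines the traces on $U$ of the vertices in $V_j\cup X$. Expose the other traces one at a time. Each repeats a trace already seen with probability at most $n2^{-|U|}$. So $s$ repeats occur with probability at most $(n^22^{-n/(10r)})^s$.

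Take $s$ to be a large constant and sum over all $j$ and $U$. Except with probability $K^{-n}/2$, every such $U^+$ contains all but $2s+x_0$ of the vertices outside $V_j$.

By (E3) and monotonicity, $R'^{++}$ then contains all but $2s+x_0$ of the vertices outside $V_2$. In particular it contains almost all of $V_1$. So $R'^{+++}$ contains all but $2s+x_0$ of the vertices outside $V_1$. The frame is therefore certified once $t\ge4s+2x_0$. ∎

**Proposition 9.** *If* (P), (S) *and* (M) *hold, then for some $t$, a.a.s. $G_n$ has a full certified frame.*

*Proof.* In a class of size $\lfloor n/r\rfloor$ of a Turán partition, fix $\lceil n/L\rceil$ centres and join every other vertex of the class to one of them. By (S), all these skeleta are safe. Hence
$$N_n\ge2^{-O(n)}w_0(n/L)^{n/r}.\tag{2}$$

By Lemma 5(3), at most $2^{O(n)}n^{3r\eta n}$ of the $P_4$-free skeleta have $\lambda(F_i)\le2\eta n$ for all $i$. They are negligible by (2). So, after renumbering the parts, a.a.s. $G_n$ has a skeleton to which Lemma 7 applies. In the rest of the proof we sum only over such skeleta.

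There are $2^{O(n)}$ choices for the partition and the edges meeting $X$. By Lemma 5(2), Lemma 7 and (2), the skeleta in which $F_1$ is not $C$-rich satisfy
$$\sum w(\sigma)\pi(\sigma)\le2^{O(n)}C^{-n/(3r)}N_n.$$
The implied constant does not depend on $C$, so we can fix $C$ to make these skeleta negligible.

If $F_1$ is $C$-rich, Lemma 8 shows that the proportion of completions that are $H$-free and have no full certified frame is at most
$$\min\big(\pi(\sigma),K^{-n}\big)\le\pi(\sigma)^{1/2}K^{-n/2}.$$
By Lemma 5(1), Lemma 7 and (2), there are at most $2^{O(n)}K^{-n/2}N_n$ such completions in total. This is $o(N_n)$ when $K$ is large. ∎

### The sentences

In a full frame, fixed formulas define every unary and binary relation on $A$, using cells as parameters.

- A subset is coded as a family with one member.
- A linear order is coded by its family of initial segments. Then $x\le y$ holds exactly when every member containing $y$ contains $x$.
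- Given an order, a binary relation $\rho$ is coded by the two families $\{\emptyset\}\cup\{\{x,y\}:x\le y,\ x\rho y\}$ and $\{\emptyset\}\cup\{\{x,y\}:x>y,\ x\rho y\}$.

All these families have at most $a^2$ members.

Let $\theta$ be a sentence with unary and binary relation symbols. We can effectively write a graph sentence $\theta^*$ saying: *there are a certified frame and cells that define a model of $\theta$ on $A$.* It has two properties, for graphs of large order $n$.

- If $\theta^*$ holds, then $\theta$ has a finite model whose size satisfies (1).
- If the graph has a full certified frame and $\theta$ has a model of size $a$, then $\theta^*$ holds.

As in [12], there is a sentence $\theta$ that has a model of size $m$ exactly when $\log^*m\bmod14\in\{0,\dots,6\}$. To construct it, use a linear order to identify the universe with $[m]$. Axiomatise the relations $y=2x$ and $y=2^x$ by their recursions. Take unary predicates $U_i$, $i\in\mathbb Z_{14}$, and require that $y\in U_i$ exactly when $(y,i)=(1,0)$ or $y=2^x$ for some $x\in U_{i-1}$. Finally, say that the largest element of $\bigcup_i U_i$ lies in $U_0\cup\dots\cup U_6$.

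Put $\varphi=\theta^*$. Along the integers with $\log^*n\equiv6\pmod{14}$, Proposition 9 and (1) give $\Pr(G_n\models\varphi)\to1$. If $n$ is large and $\log^*n\equiv13\pmod{14}$, then (1) shows that $\varphi$ fails in every graph of order $n$. Both sets of integers contain arbitrarily long intervals, so both meet every infinite arithmetic progression infinitely often.

For undecidability, let $\psi$ be a sentence about one binary relation. Let $\theta$ say that a new unary predicate is non-empty and induces a model of $\psi$. If $\psi$ has a finite model, then $\theta^*$ holds a.a.s. Otherwise $\theta^*$ never holds. By Trakhtenbrot's theorem (see [2]), no algorithm distinguishes these cases. This proves Theorem 1(a). ∎

## 4. Bounded components give a limit law

Fix $k$. In a $k$-bounded skeleton, list $X$ in increasing order. Label each vertex outside $X$ by the positions of its neighbours in this list. The *type* of a component of $F_i$ consists of the index $i$ and the isomorphism class of the labelled component. There are finitely many types. A type is *trivial* if it is a single vertex with empty label.

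### Counting structures with given types

Take a set of types for one part that includes the trivial type. Put
$$p(x)=\sum_\tau \frac{x^{|\tau|}}{\operatorname{aut}(\tau)},\qquad d=\deg p.$$
An $m$-set carries $m!\,[x^m]e^{p(x)}$ structures with these types. The polynomial $p$ has non-negative coefficients and a positive linear term. So the saddle-point formula [3, Corollary VIII.2] gives
$$[x^m]e^{p(x)}\sim\frac{e^{p(z)}z^{-m}}{\sqrt{2\pi dm}},\qquad\text{where } zp'(z)=m,\quad z=\Theta(m^{1/d}).\tag{3}$$

Let $Y_\tau$ count the components of type $\tau$ in a uniformly random such structure. We have $[x^m]f\le f(z)z^{-m}$ whenever $f$ has non-negative coefficients. Hence, for $u>0$,
$$\mathbb E\,u^{Y_\tau}\le O(\sqrt m)\exp\big((u-1)z^{|\tau|}/\operatorname{aut}(\tau)\big).$$
Apply Markov's inequality with $u=1/2$. Then apply the same argument with $u=2$ to all one-vertex types together. For $m=\Theta(n)$ we obtain
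$$\Pr(Y_\tau\le L^3)\le e^{-cn^{1/k}},\tag{4}$$
$$\Pr(\text{more than }n^{2/3}\text{ isolated vertices})\le e^{-cn^{2/3}}\quad\text{if }d\ge2.\tag{5}$$

### The typical structure

Given the graph on $X$, call a set $\mathcal T$ of types *admissible* if every skeleton, of any order and with any part sizes, that has this graph on $X$ and uses only trivial types and types in $\mathcal T$ is safe.

A $k$-bounded skeleton is *regular* if there is a maximal admissible set $\mathcal T$ such that:

- **(R1)** each type in $\mathcal T$ occurs at least $L^2$ times, and each other type occurs fewer than $h$ times;
- **(R2)** if $\mathcal T$ contains a type for part $i$ that has an edge, then $F_i$ has at most $n^{2/3}$ isolated vertices.

Components with types outside $\mathcal T$ are *rare*. Together they have $O(1)$ vertices. A completion of a regular skeleton is *$q$-generic* if:

- **(G1)** two distinct vertices outside $X$ lie in the same part exactly when they have more than $(1-\frac3{2r})\frac n4$ common neighbours;
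- **(G2)** for each type $\tau\in\mathcal T$ for part $i$, each set $U$ of at most $q$ vertices outside $V_i\cup X$, and each way of joining a component of type $\tau$ to $U$, more than $q$ components of type $\tau$ are joined to $U$ in that way.

By Chernoff's bound, a random completion of any $k$-bounded skeleton violates (G1) with probability at most $e^{-cn}$. For a regular skeleton and fixed $q$, it violates (G2) with probability at most $n^{O(1)}e^{-cL^2}$.

Let $Z$ be the total weight of the safe $k$-bounded skeleta. A graph satisfies (G1) for only $n^{O(1)}$ skeleta, because $X$ then determines the parts up to order. Hence
$$Z\le n^{O(1)}N_n.\tag{6}$$

**Lemma 10.** *Fix $k$ and $q$. A.a.s. every $k$-bounded skeleton of $G_n$ is regular, and $G_n$ is a $q$-generic completion of it.*

*Proof.* Suppose first that the empty set of types is not admissible. Take a copy of $H$ witnessing this. Keep $X$ fixed, and send the other vertices of the copy to random distinct vertices of their parts in $\sigma$. Lemma 4 gives $\pi(\sigma)\le e^{-cn^2}$, so these skeleta are negligible.

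Otherwise list the types occurring in $\sigma$ by decreasing multiplicity. Let $\mathcal T$ be the longest initial segment that is admissible and has all multiplicities at least $L^2$. Let $\tau$ be the next type and $\ell$ its multiplicity, with $\ell=0$ if there is no next type.

Obtain $\sigma^\circ$ by deleting all edges that meet components with types outside $\mathcal T$. Then $\sigma^\circ$ is safe and has the same weight as $\sigma$. Those components contain $O(\ell)$ vertices. So for given $\ell$, each $\sigma^\circ$ arises from at most $n^{O(\ell)}$ skeleta.

*Case 1: $\ell\ge h$ and $\mathcal T\cup\{\tau\}$ is not admissible.* Take a witnessing copy of $H$. Send the non-trivial components that it meets to random distinct components of $\sigma$ of the same types. Send the trivial ones to random unused vertices of their parts.

Each vertex outside $X$ lands on a given vertex with probability $O(1/\ell)$. Unless its component has type $\tau$, this probability is also $O(1/L^2)$. The two ends of a cross pair cannot both lie in components of type $\tau$. So Lemma 4 gives $\pi(\sigma)\le e^{-c\ell L^2}$. These skeleta contribute at most $\sum_{\ell\ge h}n^{O(\ell)}e^{-c\ell L^2}Z$, which is $o(N_n)$ by (6).

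Outside Case 1, the choice of $\mathcal T$ gives $\ell<L^2$.

*Case 2: $\ell<L^2$ and $\mathcal T\cup\{\tau'\}$ is admissible for some $\tau'\notin\mathcal T$.* Then $\sigma^\circ$ has $O(L^2)$ components of type $\tau'$. Consider all skeleta with the same partition and graph on $X$ that use only trivial types and types in $\mathcal T\cup\{\tau'\}$. They are all safe and have equal weight. By (4), at most a proportion $e^{-cn^{1/k}}$ of them have so few components of type $\tau'$. Hence Case 2 contributes at most $n^{O(L^2)}e^{-cn^{1/k}}Z=o(N_n)$.

In the remaining skeleta, $\mathcal T$ is maximal admissible and $\ell<h$. So (R1) holds, and their total weight is at most $n^{O(1)}Z$. By (5), applied to $\sigma^\circ$, those violating (R2) are negligible. A proportion $n^{-\omega(1)}$ of the completions of the others are not $q$-generic. Now apply (6). ∎

### Convergence

**Proposition 11.** *Suppose* (P) *holds and, for some $k$, a.a.s. $G_n$ has a $k$-bounded skeleton with $X=\emptyset$. Then $H$ has a limit law, and the almost sure theory is decidable.*

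*Proof.* **Finitely many theories.** A *pattern* is a pair $\Pi=(\mathcal T,Y)$. Here $\mathcal T$ is a maximal admissible set for $X=\emptyset$. The second entry $Y$ is a graph partitioned into $r$ parts, whose parts use only types outside $\mathcal T$, each fewer than $h$ times. There are finitely many patterns up to isomorphism. An $r$-partitioned graph *has* the pattern $\Pi$ if the components of its parts with types outside $\mathcal T$ together induce $Y$.

For each quantifier rank there is $q$ such that any two graphs with pattern $\Pi$ satisfying (G2) agree on all sentences of that rank. Indeed, in the Ehrenfeucht–Fraïssé game, Duplicator maintains a part-preserving isomorphism on $Y$ and the components played so far. When Spoiler enters a new component, (G2) supplies an unused component of the same type with the required cross adjacencies.

So $\Pi$ determines a complete theory $T_\Pi$. This theory is decidable: search for a finite graph with pattern $\Pi$ satisfying (G2), and evaluate the sentence there. Such graphs exist by a random choice of cross pairs.

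Call $\Pi$ *free* if all graphs with pattern $\Pi$ are $H$-free. For large $q$, a graph with pattern $\Pi$ satisfying (G2) contains every $h$-vertex subgraph of every graph with pattern $\Pi$. So if it is $H$-free, then $\Pi$ is free.

Let $N_\Pi$ count the graphs on $[n]$ equipped with a balanced ordered partition that have pattern $\Pi$. By (4) and (5), almost all of them are $q$-generic completions of regular skeleta. By Lemma 10, a.a.s. $G_n$ arises in this way from a free pattern. By (G1), it then arises from exactly $r!$ partitions. Summing over free patterns, we get
$$\Pr(G_n\models\varphi)=\frac{\sum_{\Pi:\,\varphi\in T_\Pi}N_\Pi}{\sum_\Pi N_\Pi}+o(1).$$

It remains to show that every ratio $N_\Pi/N_{\Pi'}$ has a limit in $[0,\infty]$. The limit law then follows. The almost sure theory is the intersection of those $T_\Pi$ that have positive limiting weight, so it is decidable.

**Asymptotics of $N_\Pi$.** A maximal admissible set contains the trivial types and is closed under taking connected subgraphs. By (P), its members are stars and triangles. So the polynomial $p_i$ of part $i$ is the truncation, at some degree $d_i\ge1$, of
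$$x+\frac{x^2}2+\sum_{j\ge3}\frac{x^j}{(j-1)!}+\varepsilon\,\frac{x^3}6,\qquad\varepsilon\in\{0,1\}.$$
If $Y$ has $y_i$ vertices in part $i$, then for a constant $c_\Pi>0$,
$$N_\Pi=c_\Pi\,n!\sum_{(m_i)}2^{\sum_{i<j}m_im_j}\prod_i[x^{m_i-y_i}]e^{p_i(x)}.\tag{7}$$
The sum is over balanced vectors of part sizes.

For $p=\sum_{j\le d}b_jx^j$, put $\kappa=db_d$. The saddle point $z$ in (3) has an expansion in descending powers of $(m/\kappa)^{1/d}$. Substituting it gives $\ln[x^m]e^p=g(m)+o(1)$, where
$$g(m)=-\frac md\ln m+\sum_{j=0}^d\gamma_jm^{j/d}-\frac12\ln m,\qquad\gamma_d=\frac{1+\ln\kappa}d.$$
Changing $b_j$ by $\beta$, for $1\le j<d$, changes $\min_{z>0}(p(z)-m\ln z)$ by $(\beta+o(1))(m/\kappa)^{j/d}$. Hence, for $j\ge1$, the coefficient $\gamma_j$ depends only on $b_j,\dots,b_d$. Also $\gamma_{d-1}=b_{d-1}\kappa^{-(d-1)/d}>0$ when $d\ge2$.

Write $m_i=n/r+\delta_i$. Then $2^{\sum m_im_j}=w_02^{-\sum\delta_i^2/2}$. Since $g_i'(m)=O(\ln n)$, only the terms with all $\delta_i=O(\ln n)$ matter in (7). In that range $g_i'(m)=-\ln u_i+O(n^{-1/d_i}\ln n)$, where $u_i=(n/(r\kappa_i))^{1/d_i}$. Therefore
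$$N_\Pi\sim c_\Pi\,n!\,w_0\,\Theta_\Pi\,\exp\Big(\sum_ig_i(n/r)\Big)\prod_iu_i^{y_i},\qquad \Theta_\Pi=\sum_\delta\prod_i2^{-\delta_i^2/2}u_i^{-\delta_i}.\tag{8}$$
The last sum is over all $\delta$ with $\sum\delta_i=0$ and $n/r+\delta_i\in\mathbb Z$.

The factor $\Theta_\Pi$ may oscillate with $n$. However, $\ln\Theta_\Pi=O(\ln^2n)$, and $\Theta_\Pi$ depends only on $n$ and the multiset of pairs $(d_i,\kappa_i)$.

**Comparing two patterns.** Let $\Delta(m)$ be the difference between the sums $\sum_i g_i(m)$ for $\Pi$ and for $\Pi'$. It is a linear combination of $m\ln m$, positive powers of $m$, and 1. If $\Delta$ is not constant, then (8) shows that $N_\Pi/N_{\Pi'}$ tends to $0$ or $\infty$.

Suppose $\Delta$ is constant. We claim that the two multisets of pairs $(d_i,\kappa_i)$ agree. Let $\nu_d$ be the number of polynomials of degree $d$ in $\Pi$ minus the number in $\Pi'$. The degree determines $\kappa$, except that $\kappa\in\{3/2,2\}$ when $d=3$. Split $\nu_3=\nu_3'+\nu_3''$ accordingly.

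- For $d\ge5$, the value of $\varepsilon$ affects only the powers $m^\alpha$ with $\alpha\le3/5$. If $d\ge5$ were the largest degree with $\nu_d\neq0$, then $m^{1-1/d}$ would have a non-zero coefficient in $\Delta$. So $\nu_d=0$ for all $d\ge5$.
- The coefficient of $m^{2/3}$ now gives $\nu_3'(3/2)^{-2/3}+\nu_3''2^{-2/3}=0$. As $(4/3)^{2/3}$ is irrational, $\nu_3'=\nu_3''=0$.
- For $d=1,2,4$ we have $\kappa=1,1,2/3$. The coefficient of $m\ln m$ gives $\nu_1+\nu_2/2+\nu_4/4=0$. The coefficient of $m$ then gives $\nu_4=0$. Since $\sum_d\nu_d=0$, also $\nu_1=\nu_2=0$.

This proves the claim, so $\Theta_\Pi=\Theta_{\Pi'}$. By (8), $N_\Pi/N_{\Pi'}$ is asymptotic to a constant times a power of $n$. It therefore has a limit in $[0,\infty]$. ∎

## 5. Proofs of Theorems 1(b) and 3

**Proof of Theorem 1(b).** We verify the hypothesis of Proposition 11. Since (M) fails, placing matchings in two classes of a Turán partition gives a safe skeleton. Hence
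$$N_n\ge2^{-O(n)}w_0\,n^{n/r}.\tag{9}$$
We start from the $P_4$-free skeleta given by Theorem A.

*Step 1: two parts have many edges in small components.* By Lemmas 5(1) and 7, the skeleta with some $\lambda^+(F_i)\ge\eta n$ contribute at most $2^{O(n)}w_0(n/L)^{n/r}$. They are negligible by (9).

Among the others, consider those with $\lambda^-(F_i)\ge\eta n$ for at most one $i$. We always have $\lambda^-(F_i)\le(1-1/h)|V_i|$. So by Lemma 5(3), the number of these skeleta is at most
$$2^{O(n)}\,n^{(1-1/h)n/r+3r\eta n}.$$
Since $3r\eta<1/(rh)$, they too are negligible. We may therefore assume that two parts have $\lambda^-\ge\eta n$.

*Step 2: there are boundedly many large components.* Let $\mu$ be their total number. Apply Lemma 6(2) to the part with the most large components and a different part with $\lambda^-\ge\eta n$. This gives $\pi(\sigma)\le e^{-c\mu n}$.

Obtain $\sigma^\circ$ by deleting the edges meeting $X$, the edges in large components, and the edges in those small components whose isomorphism class occurs fewer than $n^{0.6}$ times in their part. If $\sigma^\circ$ is not safe, re-embed a copy of $H$ at random, as in the proof of Lemma 10. Lemma 4 then gives $\pi(\sigma)\le\exp(-cn^{1.2})$. So we may assume that $\sigma^\circ$ is safe.

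For given $\mu$, each $\sigma^\circ$ arises from at most $2^{O(n)}(\mu+1)^n$ skeleta. A graph has at most $(r+1)^n$ skeleta, so the safe skeleta have total weight at most $(r+1)^nN_n$. Thus the skeleta with $\mu\ge\mu_0$ contribute at most
$$\sum_{\mu\ge\mu_0}2^{O(n)}(\mu+1)^ne^{-c\mu n}N_n.$$
This is $o(N_n)$ for a large constant $\mu_0$.

Move the centres of the large components into $X$. We conclude that, for some $k$, a.a.s. $G_n$ has a $k$-bounded skeleton in which two of the $F_i$ have at least $\eta n$ edges. By Lemma 10 we may take it to be regular. By (R2), the graphs $F_i$ then have at most $(1-2/r)n+o(n)$ isolated vertices in total.

*Step 3: removing $X$.* Call $x\in X$ an *apex* if, in every part, it has a neighbour in a non-rare component. By (R1), it then has at least $L^2$ such neighbours in every part.

Suppose an apex $x$ is adjacent to an end $v_3$ of an edge $v_3v_4$ in a non-rare component. Take a neighbour $v_1$ of $x$ in another component of the same type. After adding all cross pairs, we can embed any $h$-vertex subgraph of $J(P_4)$. We use the path $v_1xv_3v_4$, further non-rare vertices of that part, and non-rare neighbours of $x$ in the other parts. By (P), this contradicts admissibility. So all but $O(1)$ neighbours of an apex are isolated vertices of the $F_i$.

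Given a skeleton with an apex $x$, delete all edges meeting $x$ or a rare component, and move $x$ into a smallest part. By admissibility, the result is a safe $k$-bounded skeleton. Its weight is larger by a factor $2^{(1-1/r)n+o(n)}$. It arises from at most $2^{(1-2/r)n+o(n)}$ of the skeleta under consideration. So those with an apex have total weight at most $2^{-n/r+o(n)}Z$, and they are negligible by (6).

If there is no apex, move each $x\in X$ into a part in which all its neighbours lie in rare components. Now $X=\emptyset$, and all components still have bounded size. Proposition 11 applies. ∎

**Proof of Theorem 3.** An optimal colouring of $H$ has at least three classes and at most five vertices. So it has a class $\{v\}$ and another class with at most two vertices. Merging them gives an $r$-colouring with at most two monochromatic edges, all incident to $v$. Thus (P) holds. By Theorem B, a.a.s. $G_n$ has a 2-bounded skeleton with $X=\emptyset$. Proposition 11 applies. ∎

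## 6. Examples

**Proof of Corollary 2.** We check (P), (S) and (M).

*Odd prisms.* The extremal problem for these graphs is studied in [4]. Take cycles $a_1\dots a_m$ and $b_1\dots b_m$, with $m$ odd, and rungs $a_ib_i$. Put the $a_i$ with $i$ odd and the $b_i$ with $i$ even in one class, and the rest in the other. The only edges inside classes are $a_1a_m$ in the first and $b_1b_m$ in the second. This gives (M). Moving $b_1$ to the first class leaves only the path $a_ma_1b_1b_2$ inside a class. This gives (P).

For (S), suppose that deleting an independent set $I$ leaves a star forest. Let $x$ be the centre of a star with a leaf $y$. In any 4-cycle $xyy'x'$, the vertex $y'$ lies in $I$, because $y$ is a leaf. So $x'\notin I$, and $x'$ is also a leaf at $x$. At every vertex, the rung shares a 4-cycle with each of the other two edges. Hence all three neighbours of $x$ are leaves of its star. Moving the centres of all non-trivial stars into $I$ now gives a proper 2-colouring, which is impossible.

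*Powers of paths.* The vertices are $1,\dots,2r+2$, and two are adjacent when they differ by at most $r$. The only proper $(r+1)$-colouring has classes $\{i,i+r+1\}$, and any two of these classes induce $P_4$. This gives (P). It also gives (S), because an embedding in $J(F)$, with $F$ a star forest, would yield a proper $(r+1)$-colouring in which two classes induce a star forest.

For (M), use the classes $\{1,r+2,r+3\}$, $\{2,r+1,2r+2\}$, and $\{i,i+r+1\}$ for $3\le i\le r$. The first two each contain exactly one edge, and the others contain none. ∎

Both sides of the dividing line occur on six vertices. The octahedron minus an edge is the join of $P_4$ with two non-adjacent vertices $u,v$. In its unique 3-colouring, two classes induce either $P_4$ or $C_4$, and $P_4$ occurs. So it is $P_4$-critical. A set inducing maximum degree at most 1 contains at most one path vertex if it contains $u$ or $v$, and none if it contains both. So (M) fails, and this graph has a limit law.

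The results here concern labelled graphs and non-bipartite $H$. They do not decide whether some bipartite $H$, for instance a tree, fails to have a limit law.
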